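\documentclass[runningheads]{llncs}

\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\D}{{\downarrow}}
\newcommand{\fv}{\mathsf{FV}}
\newcommand{\sq}{\sqsupset}
\newcommand{\sqe}{\sqsupseteq}
\newcommand{\sqt}{\sqsupset_\tau}
\newcommand{\sqet}{\sqsupseteq_\tau}
\newcommand{\tcpo}{>_{\mathsf{T}}}
\newcommand{\Fb}{\mathcal{F}_{\mathsf{b}}}
\newcommand{\Fs}{\mathcal{F}_{\mathsf{s}}}
\newcommand{\pF}{\succ_{\mathcal{F}}}
\newcommand{\eF}{\simeq_{\mathcal{F}}}
\newcommand{\ru}[1]{\ensuremath{\langle #1\rangle}}
\newcommand{\bx}[1]{H_F\langle #1\rangle}

\begin{document}

\title{An Optimal Lifting of the Computability Path Order to
Beta-Eta-Normal Higher-Order Rewriting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{An Optimal Lifting of CPO}
\institute{}
\maketitle

\begin{abstract}
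We determine how much of the computability path order (CPO) carries over
to rewriting on $\beta\eta$-normal forms. We consider \emph{tame}
left-hand sides, which include all patterns and all second-order terms.
If small symbols are constants and unused base types are available, a
rule with a tame left-hand side decreases in the transitive closure of
CPO under all substitutions exactly when it does so under finitely many
explicit test substitutions. The resulting order TCPO needs no
nonversatility condition. On tame left-hand sides it contains every
lifting of CPO, and it is strictly stronger than NCPO. For small symbols
with arguments, a restricted form of the tests remains sound. Tameness
cannot be dropped: no sound and recursively enumerable criterion contains
all liftings of CPO. We also combine TCPO with neutralization and show
that NCPO is not transitive.
\end{abstract}

\section{Introduction}

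Termination of a higher-order rewrite system depends on how its rules are
matched. In \emph{plain} rewriting, matching is syntactic and
$\beta$-reduction is one more rewrite step. In \emph{normal} rewriting,
as in Nipkow's higher-order rewrite systems (HRSs) \cite{MN98}, terms are
kept in normal form and matched modulo $\beta\eta$. We work with the
variant of HRSs in \cite{NM25}, which is based on $\beta\eta$-normal
forms.

The higher-order recursive path order (HORPO) \cite{JR07} and its
successor, the computability path order (CPO) \cite{BJR15}, were designed
for plain rewriting. Methods that apply to normal rewriting include van
de Pol's interpretations \cite{vdP96}, van Raamsdonk's adaptation of
HORPO \cite{vR01}, Kop's orders on terms with meta-variables \cite{K12}
and Blanqui's computability closure \cite{B16}. Jouannaud and Rubio
\cite{JR15} proposed to \emph{lift} a plain order $\sq$, that is, to find
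a relation $>$ such that $s > t$ implies $s\sigma\D \sq^+ t\sigma\D$ for
every substitution $\sigma$, where $\D$ denotes normalization. They
lifted HORPO to NHORPO and strengthened it by a transformation called
neutralization. Niederhauser and Middeldorp \cite{NM25} defined the order
NCPO, and their main theorem states that it is a lifting of CPO with
accessible subterms and small symbols. They asked whether NCPO is
transitive. A variant for long normal forms, which we do not consider
here, appears in \cite{NM25w}.

Both NHORPO and NCPO require the larger term of every comparison to be
\emph{nonversatile}, which means that instantiation cannot change its
root. This excludes every term headed by a variable, and with it many
rules all of whose instances decrease.

\begin{example}
\label{exa:intro}
NCPO orients neither of the rules
\begin{align}
\m{callcc}(\lambda k.\,k\,(F\,k)) &\to \m{callcc}(F) \label{eq:callcc} \\
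\m{h}(F\,\m{a},\m{f}(F\,\m{c})) &\to \m{h}(F\,\m{b},\m{g}(F\,\m{a}))
\label{eq:split}
\end{align}
for any choice of its parameters. Yet CPO orients all instances of both.
For the second rule, the reason depends on the instance: the first
argument of $\m{h}$ decreases if $F$ uses its argument, and the second
one decreases otherwise.
\end{example}

Among all liftings of CPO there is a greatest one, which we denote by
$\gg$. It is defined by a quantifier over all substitutions, and the aim
of this paper is to remove that quantifier. For tame left-hand sides we
replace it by finitely many tests. The tests are exact when small symbols
are constants, so in particular for core CPO and for CPO with accessible
subterms. For small symbols with arguments we obtain a sound criterion
(Theorem~\ref{thm:main}). Exactness refers to a set of base types that
contains unused ones, which can always be added. For arbitrary left-hand
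sides the corresponding statement is false, because $\gg$ is not
recursively enumerable (Theorem~\ref{thm:limit}).

Several ideas come from earlier work. Our tests contain terms that behave
like the meta-applications of \cite{KOR93,K12}; the new point is that
CPO already contains such terms. The distinction between functions that
use their arguments and functions that erase them is central to
\cite{vdP96}. Tame terms generalize the extended patterns of \cite{NM26},
where it is observed that instantiating them creates no further
$\beta$-redexes.

Section~\ref{sec:prelim} recalls CPO and NCPO.
Section~\ref{sec:ingredients} introduces tame terms and the building
blocks of the tests. The order TCPO is defined in
Section~\ref{sec:order}, where we also show that NCPO is not transitive.
Section~\ref{sec:proof} proves correctness and optimality,
Section~\ref{sec:neutral} adds neutralization, and
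Section~\ref{sec:limit} treats terms that are not tame. We conclude in
Section~\ref{sec:conclusion}. The proofs not given in the text are in the
appendix.

\section{Preliminaries}
\label{sec:prelim}

We use the notation of \cite{NM25}. Simple types are built from base
types with $\to$. The \emph{output} of $T_1 \to \dots \to T_n \to a$ is
the base type $a$. Terms are well-typed and built from variables by
abstraction, application, and function symbols $f(t_1,\dots,t_n)$ of
fixed arity. The term $f(\bar t)$ may have a function type, and a
\emph{constant} is a symbol of arity $0$. We identify
$\alpha$-equivalent terms and write $\tau(s)$ for the type of $s$,
$\fv(s)$ for its free variables, $s[x/t]$ for capture-avoiding
substitution and $s\D$ for the $\beta\eta$-normal form. \emph{Normal}
always means $\beta\eta$-normal.

A rule $\ell \to r$ consists of normal terms of the same type such that
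$\ell$ is not headed by a variable and $\fv(r) \subseteq \fv(\ell)$. It
rewrites a normal term $E[\ell\sigma\D]$ to $E[r\sigma\D]\D$, where $E$
is a context. An HRS is a set of rules.

\begin{definition}[from \cite{NM25}]
A pair $(>,\sq)$ is a \emph{$\beta\eta$-normal higher-order reduction
order} if $\sq$ is well-founded, monotone and contains $\beta$- and
$\eta$-reduction, and $s > t$ implies $s\sigma\D \sq^+ t\sigma\D$ for all
normal $s,t$ and all substitutions $\sigma$.
\end{definition}

Given such a pair, an HRS terminates if $\ell >^+ r$ for all its rules
\cite[Theorem~1]{NM25}.

We now recall CPO. Its first parameter is an \emph{admissible} order
$\succ$ on types. This means that $T \to U \succ U$, that $\succ$ together
with the steps from $T \to U$ to $T$ is well-founded, and that
\begin{equation}
\label{eq:arrow}
T \to U \succ V \text{ implies } U \succeq V, \text{ or }
V = T \to U' \text{ with } U \succ U'.
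\end{equation}
The other parameters are a precedence with strict part $\pF$ and
equivalence $\eF$, a multiset or lexicographic status for each symbol, a
partition of the signature into \emph{big} symbols $\Fb$ and \emph{small}
symbols $\Fs$, and the \emph{accessible} argument positions, which
determine the \emph{basic} base types. They must satisfy the conditions
of \cite[Sections~7 and~8]{BJR15}, recalled in \cite{NM25}, whose details
we do not need. Throughout the paper we also assume:
\begin{enumerate}[(S1)]
\item if $f \in \Fs$ then $\tau(f(\bar t)) \succeq \tau(t_i)$ for all $i$,
\item if $f \in \Fb$ and $g \in \Fs$ then $f \pF g$.
\end{enumerate}
Condition (S1) is what allows rule \ru{\Fs{=}} below to decrease an
argument of a small symbol. It is vacuous for constants. Condition (S2)
can always be met by enlarging the precedence, which enlarges the order.

Three subterm relations are used. We write $s \rhd_b t$ if $t$ is a
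strict subterm of $s$ of basic base type in which no variable bound in
$s$ occurs free. We write $s \rhd_a t$ if
$s = f(s_1,\dots,s_k)\,s_{k+1} \cdots s_n$ has base type and
$s_j \unrhd_a t$ for an accessible position $j$ of $f$. Finally,
$s \rhd_@^X t$ if $s$ and $t = u\,x_1 \cdots x_k$ have the same base type
$a$, $s \rhd_a u$, and the $x_i$ belong to $X$ and have types in which
$a$ does not occur.

\begin{figure}[t]
\centering
\small
\begin{tabular}{r@{~~}l}
\ru{\Fb{\rhd}} & $f(\bar t) \sq^X v$ if
$t_i \unrhd_b \cdot \unrhd_a \cdot \sqet v$ for some $i$ \\
\ru{\Fb{=}} & $f(\bar t) \sq^X g(\bar u)$ if $f \eF g$,
$f(\bar t) \sq^X u_j$ for all $j$, and \\
& \quad $\bar t \mathrel{({\sqt} \cup {\rhd_@^X \cdot \sqet})_{\m{stat}(f)}}
\bar u$ \\
\ru{\Fb{\succ}} & $f(\bar t) \sq^X g(\bar u)$ if $f \pF g$ and
$f(\bar t) \sq^X u_j$ for all $j$ \\
\ru{\Fb@} & $f(\bar t) \sq^X uv$ if $f(\bar t) \sq^X u$ and
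$f(\bar t) \sq^X v$ \\
\ru{\Fb\lambda} & $f(\bar t) \sq^X \lambda z.v$ if
$f(\bar t) \sq^{X \cup \{z\}} v$ \\
\ru{\Fb\mathcal{V}} & $f(\bar t) \sq^X x$ if $x \in X$ \\[1ex]
\ru{@{\rhd}} & $tu \sq v$ if $t \sqe v$ or $u \sqet v$ \\
\ru{@{=_1}} & $tu \sq tv$ if $u \sq v$ \\
\ru{@{=_2}} & $tu \sq v_1v_2$ if, for $j = 1$ and $j = 2$, $t \sqt v_j$ or
$u \sqet v_j$ or $tu \sqt v_j$ \\
\ru{@\lambda} & $tu \sq \lambda z.v$ if $tu \sq v$ \\
\ru{@\Fs} & $tu \sq g(\bar v)$ if $g \in \Fs$ and $tu \sqt v_j$ for all
$j$ \\
\ru{@\beta} & $(\lambda z.t)u \sq v$ if $t[z/u] \sqe v$ \\[1ex]
\ru{\lambda{\rhd}} & $\lambda z.t \sq v$ if $t \sqet v$ \\
\ru{\lambda{=}} & $\lambda z.t \sq \lambda z.v$ if $t \sq v$ \\
\ru{\lambda{\neq}} & $\lambda x.t \sq \lambda z.v$ if
$\tau(x) \neq \tau(z)$ and $\lambda x.t \sq v$ \\
\ru{\lambda\Fs} & $\lambda x.t \sq g(\bar v)$ if $g \in \Fs$ and
$\lambda x.t \sqt v_j$ for all $j$ \\
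\ru{\lambda\eta} & $\lambda z.tz \sq v$ if $z \notin \fv(t)$ and
$t \sqe v$ \\[1ex]
\ru{\Fs{\rhd}} & $f(\bar t) \sq v$ if $t_i \sqet v$ for some $i$ \\
\ru{\Fs{=}} & $f(\bar t) \sq g(\bar u)$ if $f \eF g$,
$f(\bar t) \sqt u_j$ for all $j$, and \\
& \quad $\bar t \mathrel{({\sqt} \cup
{\rhd_@^\varnothing \cdot \sqet})_{\m{stat}(f)}} \bar u$ \\
\ru{\Fs{\succ}} & $f(\bar t) \sq g(\bar u)$ if $f \pF g$ and
$f(\bar t) \sqt u_j$ for all $j$ \\
\ru{\Fs@} & $f(\bar t) \sq uv$ if $f(\bar t) \sqt u$ and
$f(\bar t) \sqt v$
\end{tabular}
\caption{Rules of CPO. The symbol $f$ is big in the first group and small
in the last. The bound variable $z$ is chosen fresh.}
\label{fig:cpo}
\end{figure}

CPO is the relation $\sqt$ defined in Fig.~\ref{fig:cpo}. Here $\sq$
abbreviates $\sq^\varnothing$, $s \sqt t$ means $s \sq t$ and
$\tau(s) \succeq \tau(t)$, and $\sqe$ and $\sqet$ are the reflexive
closures. The original definition carries the set $X$ through all rules.
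Since $X$ is reset whenever a comparison descends below a big symbol, we
have omitted it elsewhere, together with the rules that then never apply.
We use the following result of \cite[Section~8]{BJR15}: \emph{$\sqt$ is
well-founded, monotone, closed under substitutions, and contains $\beta$-
and $\eta$-reduction.}

A normal term is \emph{nonversatile} if it has the form $f(\bar t)$, or
if it is an application or abstraction whose root commutes with
$s \mapsto s\sigma\D$ for all $\sigma$. No term headed by a variable is
nonversatile. NCPO is the relation $>_\tau$ on normal terms given by the
rules of Fig.~\ref{fig:cpo} with the following changes. The left-hand
side of every strict comparison must be nonversatile, and so must every
term through which $\rhd_b$ descends. The rules \ru{@\beta} and
\ru{\lambda\eta} are removed, and \ru{\Fs{=}} does not use $\rhd_@$. A
rule \ru{\lambda{\rhd}\eta} is added, by which $\lambda z.t > v$ if
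$t \geq_\tau vz$. The main theorem of \cite{NM25} states that
$(>_\tau,\sqt)$ is a $\beta\eta$-normal higher-order reduction order.

\begin{definition}
For normal terms $s$ and $t$ we write $s \gg t$ if
$s\sigma\D \sqt^+ t\sigma\D$ for all substitutions $\sigma$. We call
$\gg$ the \emph{greatest lifting} of CPO.
\end{definition}

The relation $\gg$ is transitive and well-founded. A pair $(>,\sqt)$ is a
$\beta\eta$-normal higher-order reduction order if and only if
${>} \subseteq {\gg}$. So the theorem just cited says
${>_\tau} \subseteq {\gg}$.

\section{Ingredients of the Order}
\label{sec:ingredients}

We begin with the class of left-hand sides.

\begin{definition}
A normal term $s$ is \emph{tame} if, in every subterm $F\,u_1 \cdots u_n$
with $F$ free in $s$, each $u_i$ has base type or is headed by a function
symbol or by a variable bound in $s$.
\end{definition}

Patterns \cite{M91} and extended patterns \cite{NM26} are tame when put
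in normal form. So are all second-order terms, in which free variables
take only arguments of base type. The term $F\,(\lambda x.x)$ is not
tame.

The tests need a term that depends on given arguments but about which CPO
can deduce almost nothing except monotonicity. A fresh big symbol would
not do, because its arguments can be extracted and recombined. We use
variables of suitable types instead.

\begin{definition}
A base type $c$ is \emph{isolated} if it occurs in the type of no
function symbol, no type is below $c$, and no base type is above a type
in which $c$ occurs.
\end{definition}

\emph{From now on we assume that there are infinitely many isolated base
types.} This can always be arranged: add new base types, and take the
transitive closure of the old type order and all pairs
$T \to U \succ U$. From a type containing a new base type one can then
only step to an immediate subexpression, and from an old type only to old
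types. So the new order is admissible, and neither the signature nor the
order on the old types changes.\footnote{Nonversatility does not change
either. Replacing the new base types by an old one, with variables
renamed apart, commutes with normalization.}

\begin{lemma}
\label{lem:isolated}
Let $c$ be isolated and $T \succeq V$.
\begin{enumerate}[(i)]
\item If $c$ occurs in $V$ then it occurs in $T$.
\item If $T$ has output $c$ then so has $V$.
\end{enumerate}
\end{lemma}

\begin{definition}
Let $F$ be a variable, and let $T_1,\dots,T_m,U$ be types built from the
base types in $\tau(F)$. Choose distinct isolated base types
$b_0,\dots,b_m$ that do not occur in $\tau(F)$ and put
$B_i = b_i \to b_i$. For $m \geq 1$ and terms $u_i$ of type $T_i$, the
\emph{box}
\[
\bx{u_1,\dots,u_m} \;=\; Y\,\bigl(Z_0\,(Z_1\,u_1) \cdots (Z_m\,u_m)\bigr)
\]
is formed with fresh variables $Y \colon B_0 \to U$,
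$Z_0 \colon B_1 \to \dots \to B_m \to B_0$ and $Z_i \colon T_i \to B_i$.
For $m = 0$ the box $\bx{}$ is a fresh variable $Y$ of type $U$. Boxes
for different variables $F$ use different variables $Y$ and $Z_i$.
\end{definition}

The next lemma applies to both inner layers of a box.

\begin{lemma}
\label{lem:inert}
Let $c$ be isolated and let $Z$ be a variable of type
$S_1 \to \dots \to S_m \to c \to c$, where $c$ occurs in no $S_j$ and
$S_j \not\succeq S_k$ for $j < k$. If $Z\,u_1 \cdots u_i \sqt v$ with
$i \leq m$, then $v = Z\,v_1 \cdots v_i$. For each $j$, either
$u_j = v_j$ or $u_j \sqt v_j$ holds by a subderivation, and the latter is
the case for at least one $j$.
\end{lemma}

Since CPO is not transitive, we also need to decrease several subterms in
a \emph{single} step.

\begin{lemma}
\label{lem:parallel}
Let $u_i \sqet v_i$, where $u_i$ and $v_i$ have the type of $x_i$. If
$u_i \sq v_i$ for some $i$ with $x_i \in \fv(C)$, then
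$C[\bar x/\bar u] \sqt C[\bar x/\bar v]$.
\end{lemma}

\section{The Tested Computability Path Order}
\label{sec:order}

\begin{definition}
A \emph{test term} for a variable $F$ is a normal term of type $\tau(F)$
of the form
\[
\lambda x_1 \dots x_n.\,K\,x_{j_1} \cdots x_{j_k} \qquad (n,k \geq 0),
\]
where $j_1,\dots,j_k \in \{1,\dots,n\}$ are distinct. Here $K$ is either
one of $x_1,\dots,x_n$ or a box $\bx{x_{i_1},\dots,x_{i_m}}$ with
$1 \leq i_1 < \dots < i_m \leq n$ different from $j_1,\dots,j_k$. A
\emph{test} for $s$ is a substitution that maps each free variable of $s$
to one of its test terms.
\end{definition}

The number $n$ is bounded by $\tau(F)$, and the type of the box is
determined by the other choices. So, up to the choice of fresh variables
and isolated types, every term has finitely many tests. A variable of
base type is only renamed. A variable of type $o \to o$ has four test
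terms:
\begin{equation}
\label{eq:four}
Y, \qquad \lambda x.x, \qquad \lambda x.Y, \qquad \lambda x.\bx{x}.
\end{equation}

We call a CPO derivation \emph{restricted} if \ru{@{=_1}} is the only
rule it applies to a comparison whose left-hand side is a box.

\begin{definition}
Let $s$ be tame and let $t$ be normal with $\fv(t) \subseteq \fv(s)$. We
write $s \tcpo t$ if $s\gamma\D \sqt^+ t\gamma\D$ for every test $\gamma$
for $s$. If some small symbol is not a constant, we also require the
steps of these chains to have restricted derivations. We call $\tcpo$ the
\emph{tested computability path order} \textup{(TCPO)}.
\end{definition}

To compare TCPO with NCPO we use the fact that NCPO cannot take apart a
term headed by a variable. The following lemma holds for all parameters.

\begin{lemma}
\label{lem:intact}
Let $F$ be a variable. Let $P$ be a set of applications of base type that
are headed by a variable and whose last argument is not a variable, and
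suppose $P$ is closed under renaming of variables other than $F$. If
every occurrence of $F$ in $s$ lies in a subterm from $P$ and
$s >_\tau^+ t$, then the same holds for $t$.
\end{lemma}

In the examples, $o$ is a base type and all symbols are big.

\begin{example}
Consider rule \eqref{eq:callcc} with $F \colon (o \to o) \to o$. Its
left-hand side is a pattern. The three tests turn $F\,k$ into
$w \in \{Y\,k,\ Y,\ \bx{k}\}$. In each case
$\m{callcc}(\lambda k.k\,w) \sqt \m{callcc}(\lambda k.w)$ by
\ru{@{\rhd}} and monotonicity. In the first case one $\eta$-step remains.
So TCPO orients the rule. Lemma~\ref{lem:intact}, with $P$ the set of
terms $z\,(F\,z)$, shows that $>_\tau^+$ does not.
\end{example}

\begin{example}
Consider rule \eqref{eq:split} with $F \colon o \to o$, the precedence
$\m{a} \pF \m{b}$ and $\m{h},\m{f} \pF \m{g}$, and lexicographic status
for $\m{h}$. The third test in \eqref{eq:four} yields
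$\m{h}(Y,\m{f}(Y)) \sqt \m{h}(Y,\m{g}(Y))$. Under the other three, the
first argument of $\m{h}$ decreases, and the left-hand side dominates
$\m{g}(F\,\m{a})$ by \ru{\Fb{\succ}} and \ru{\Fb{\rhd}}. So TCPO orients
the rule. Lemma~\ref{lem:intact} with $P = \{F\,\m{a}, F\,\m{c}\}$ shows
that $>_\tau^+$ does not.
\end{example}

The definition of TCPO has the transitive closure built in. For NCPO this
would make a difference, which answers the question in \cite{NM25}.

\begin{proposition}
NCPO is not transitive, even for a total precedence and without small
symbols or accessible arguments.
\end{proposition}

\begin{proof}
Let $\m{f},\m{g},\m{k}$ have type $o \to o$, where $\m{g}$ is a constant
and the other two are unary, and let $\m{g} \pF \m{k} \pF \m{f}$. Then
\[
\lambda x.\m{f}(\m{g}\,x) \;>_\tau\; \m{g} \;>_\tau\; \lambda x.\m{k}(x).
\]
The first step uses \ru{\lambda{\rhd}\eta} and \ru{\Fb{\rhd}}. The second
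uses \ru{\Fb\lambda}, \ru{\Fb{\succ}} and \ru{\Fb\mathcal{V}}. Suppose
the outer terms were related. Rule \ru{\lambda{\rhd}} fails its type
check, and \ru{\lambda{\rhd}\eta} would involve a term that is not
normal. This leaves \ru{\lambda{=}}, which needs
$\m{f}(\m{g}\,z) > \m{k}(z)$. By the precedence only \ru{\Fb{\rhd}}
applies. As $z \not\geq \m{k}(z)$, it needs $\m{g}\,z > \m{k}(z)$. Only
\ru{@{\rhd}} applies to this, so $\m{g} >^\varnothing \m{k}(z)$, and hence
$\m{g} >^\varnothing z$. No rule yields the last comparison. \qed
\end{proof}

\section{Correctness Proof}
\label{sec:proof}

We show that every normalized instance of a tame term arises from a test
by filling its boxes, and that filling preserves CPO steps.

Fix a test $\gamma$. A \emph{filling} assigns to each box $H_F$ of
$\gamma$, with $m$ arguments, a normal term $C_F$ of the type of the box,
together with \emph{parameters} $x_1,\dots,x_m$ of the argument types. We
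require:
\begin{enumerate}[(F1)]
\item every parameter is free in $C_F$,
\item $C_F$ is neither an abstraction nor a parameter,
\item $C_F$ is not of the form $C'x_i$ with $x_i \notin \fv(C')$.
\end{enumerate}
A variable is \emph{local} if it is none of the variables $Y,Z_i$ of the
boxes and is free in no $\lambda \bar x.C_F$. We choose all bound
variables, and all fresh variables in derivations, to be local. A term is
\emph{well-formed} if it is built from local variables by function
symbols, application, abstraction and the boxes of $\gamma$. On
well-formed terms we define $\pi$ by
\[
\pi(\bx{u_1,\dots,u_m}) = C_F[x_1/\pi u_1,\dots,x_m/\pi u_m],
\]
letting it commute with all other constructors and fix local variables.
The map $\pi$ preserves types. Its main property is that it maps one CPO
step to one CPO step.

\begin{lemma}
\label{lem:fill}
Let $s$ be well-formed and $s \sqt t$. Suppose that the derivation is
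restricted or that all small symbols are constants. Then $t$ is
well-formed and $\pi s \sqt \pi t$.
\end{lemma}

Tameness is needed only for the next lemma.

\begin{lemma}
\label{lem:decompose}
Let $s$ be tame and $\fv(t) \subseteq \fv(s)$. For every substitution
$\sigma$ there are a test $\gamma$ for $s$ and a filling such that
$s\gamma\D$ and $t\gamma\D$ are well-formed,
\[
\pi(s\gamma\D) = s\sigma\D \qquad\text{and}\qquad
\pi(t\gamma\D) =_{\beta\eta} t\sigma.
\]
\end{lemma}

\begin{theorem}
\label{thm:main}
\begin{enumerate}[(i)]
\item The pair $({\tcpo} \cup {>_\tau},\sqt)$ is a $\beta\eta$-normal
higher-order reduction order.
\item If all small symbols are constants and $s$ is tame, then
$s \tcpo t$ if and only if $s \gg t$. In particular, for every
$\beta\eta$-normal higher-order reduction order $(>,\sqt)$, $s >^+ t$
implies $s \tcpo t$.
\end{enumerate}
\end{theorem}

\begin{proof}
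Let $s \tcpo t$ and let $\sigma$ be a substitution. Take $\gamma$ and
$\pi$ from Lemma~\ref{lem:decompose}. By the definition of TCPO there is
a chain
\[
s\gamma\D = w_0 \sqt w_1 \sqt \dots \sqt w_k = t\gamma\D \qquad (k \geq 1).
\]
Applying Lemma~\ref{lem:fill} to each step in turn gives
$s\sigma\D = \pi w_0 \sqt^+ \pi w_k$. The term $\pi w_k$ has normal form
$t\sigma\D$, and $\sqt$ contains $\beta\eta$-reduction. Hence
$s\sigma\D \sqt^+ t\sigma\D$, which proves ${\tcpo} \subseteq {\gg}$.
Together with ${>_\tau} \subseteq {\gg}$ this gives (i).

For (ii), let $s \gg t$. Then $s \sqt^+ t$, and hence
$\fv(t) \subseteq \fv(s)$, as CPO introduces no free variables. Since
tests are substitutions, $s \tcpo t$. The last claim follows because
$\gg$ is transitive and contains $>$. \qed
\end{proof}

In case (ii), NCPO thus contributes nothing on tame left-hand sides, and
$s \gg t$ is equivalent to finitely many plain problems $u \sqt^+ v$. For
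a finite signature with decidable parameters, it is therefore
semi-decidable, and bounding the size of the chains gives decidable
sufficient criteria. The transitive closure cannot be avoided, since
$\gg$ coincides with $\sqt^+$ on closed normal terms.

\section{Neutralization}
\label{sec:neutral}

Neutralization \cite{JR15} applies the functional arguments of a symbol
to special terms. This tends to create versatile terms, which NHORPO and
NCPO cannot compare. However, it preserves tameness.

We use the following form of the transformation. For every symbol $f$ of
arity $n$ and every $i \leq n$, choose a possibly empty list
$\bar c_{f,i}$ of terms $\bot(x_{k_1},\dots,x_{k_p})$, where the $\bot$
are new symbols and the variables $x_1,\dots,x_n$ stand for the arguments
of $f$. We require $x_i\,\bar c_{f,i}$ to be well-typed. The term
$s^\bot$ is obtained by replacing, from the inside out, every
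$f(\bar t)$ in $s$ by
\[
f'(x_1\,\bar c_{f,1},\dots,x_n\,\bar c_{f,n})[\bar x/\bar t\,]
\]
and then normalizing. Here $f'$ is a new symbol with the result type of
$f$. CPO is now taken over the new signature.

\begin{theorem}
\label{thm:neutral}
Let $\mathcal{R}$ be an HRS in which no left-hand side is an abstraction.
If $\ell^\bot \gg r^\bot$ for all rules $\ell \to r$ of $\mathcal{R}$,
then $\mathcal{R}$ terminates. If $\ell$ is tame then so is $\ell^\bot$.
\end{theorem}

So for tame left-hand sides and constant small symbols, TCPO with
neutralization subsumes every lifting of CPO, with or without
neutralization.

\begin{example}
Let $\m{ret} \colon o \to o$ be unary and
$\m{let} \colon o \to (o \to o) \to o$ binary, and consider
\begin{align*}
\m{let}(\m{ret}(x),F) &\to F\,x \\
\m{let}(\m{let}(y,F),G) &\to \m{let}(y,\lambda x.\m{let}(F\,x,G)).
\end{align*}
The second argument of $\m{let}$ cannot be declared accessible, because
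$o$ occurs negatively in its type. We neutralize it with $\bot(x_1)$.
Writing $v = F\,\bot(y)$ and $u = \m{let}'(y,v)$, we obtain
\begin{align*}
\m{let}'(\m{ret}'(x),F\,\bot(\m{ret}'(x))) &\to F\,x \\
\m{let}'(u,G\,\bot(u)) &\to \m{let}'(y,\m{let}'(v,G\,\bot(v))).
\end{align*}
Each test in \eqref{eq:four} turns $F\,w$ into a term that depends weakly
monotonically on $w$, and likewise for $G$. As
$\bot(\m{ret}'(x)) \sqt x$, the first rule follows by \ru{\Fb{\rhd}}. For
the second rule, give $\m{let}'$ lexicographic status. Under each test we
have $u \sqt y$, $u \sqt v$ and $G\,\bot(u) \sqet G\,\bot(v)$. So the
rule follows by two applications of \ru{\Fb{=}}, whose remaining premises
hold by \ru{\Fb{\rhd}}. Hence the system terminates.

In contrast, Lemma~\ref{lem:intact} shows that $>_\tau^+$ fails on the
first rule for every nonempty list $\bar c_{\m{let},2}$. Comparisons of
this kind, with a versatile term on the left, are also what
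\cite{NM25} identifies as the flaw in the proof of
\cite[Example~7.2]{JR15}.
\end{example}

\section{Beyond Tame Terms}
\label{sec:limit}

One would like Theorem~\ref{thm:main}(ii) to hold for all left-hand
sides, perhaps with a larger computable set of tests. We show that this
is impossible. Encoding polynomials by Church numerals is standard
\cite{S76,D01}. The difficulty is that a rule must also decrease under
all substitutions that are not numerals. We detect these by
$\eta$-reduction.

Let $\m{e} \colon o \to o$ be a small constant, and let
$\m{h} \colon (o \to o) \to o \to o \to o$ be a big ternary symbol with
lexicographic status. Take any decidable admissible type order.

\begin{theorem}
\label{thm:limit}
From a polynomial $\Delta \in \mathbb{Z}[n_1,\dots,n_k]$ one can compute
a rule $\ell \to r$ over $\{\m{e},\m{h}\}$ such that $\ell \gg r$ if
$\Delta$ has no root in $\mathbb{N}^k$, and $\ell \to r$ is
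nonterminating otherwise. Consequently, $\gg$ is not recursively
enumerable, and every recursively enumerable set of rules that contains
all rules in $\gg$ contains a nonterminating rule.
\end{theorem}

\begin{proof}
Write $\Delta^2 = p - q$, where $p$ and $q$ have coefficients in
$\mathbb{N}$. Let $N_1,\dots,N_k$ be variables of type
$(o \to o) \to o \to o$, let $y$ have type $o$, and let
$I = \lambda x.x$. Addition and multiplication of Church numerals are
definable at this type. So there is a normal term $\hat p$ of type $o$
such that $\hat p\sigma\D = \m{e}^{p(\bar n)}(y\sigma\D)$ whenever each
$\sigma(N_i)$ is $\beta\eta$-equal to the numeral $n_i$. Define $\hat q$
in the same way. The rule is
\[
\m{h}(G,\hat p,\hat q) \to \m{h}(\m{e},\hat q,\hat q), \qquad
G = \lambda x.\,\m{e}\,\bigl(N_1\,I\,(\cdots(N_k\,I\,x)\cdots)\bigr).
\]
Let $\sigma$ be any substitution, and choose $x$ not free in it. Each
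$\sigma(N_i)$ is $\beta\eta$-equal to a term $\lambda f z.f^n\,w$, where
$w$ is normal, of type $o$, and not headed by $f$. It is a numeral
exactly when $w = z$, and in that case $\sigma(N_i)\,I\,u$ reduces to
$u$. Otherwise the normal form of $\sigma(N_i)\,I\,u$ has the same head
as $w$, so it is not $x$. Hence the argument of $\m{e}$ in $G\sigma$
normalizes to $x$ if and only if all $\sigma(N_i)$ are numerals.

Suppose some $\sigma(N_i)$ is not a numeral. Then $G\sigma\D$ is an
abstraction, so $G\sigma\D \sqt \m{e}$ by \ru{\lambda\Fs}. We obtain
$\ell\sigma\D \sqt r\sigma\D$ by \ru{\Fb{=}}, whose other premises hold
by \ru{\Fb{\rhd}}.

Suppose now that the $\sigma(N_i)$ are the numerals $\bar n$. Then
$G\sigma\D = \m{e}$. If $\Delta(\bar n) \neq 0$ then
$p(\bar n) > q(\bar n)$, so $\hat p\sigma\D \sqt^+ \hat q\sigma\D$ by
\ru{@{\rhd}}, and $\ell\sigma\D \sqt^+ r\sigma\D$ by monotonicity. If
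$\Delta(\bar n) = 0$ then $\ell\sigma\D = r\sigma\D$, and this term
rewrites to itself.

This proves the first claim. The others follow because the polynomials
without a root in the natural numbers do not form a recursively
enumerable set \cite{Mat93}. \qed
\end{proof}

For this signature $\sqt^+$ is recursively enumerable and the only small
symbol is a constant. So tameness cannot be removed from
Theorem~\ref{thm:main}(ii), whatever computable finite sets of tests are
used.

\section{Conclusion}
\label{sec:conclusion}

For tame left-hand sides and constant small symbols, we have reduced the
greatest lifting of CPO to finitely many plain comparisons. The resulting
order is strictly stronger than NCPO, needs no nonversatility condition,
and can be combined with neutralization. For arbitrary left-hand sides,
no recursively enumerable lifting is optimal.

Three questions remain open. First, for small symbols with arguments we
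have proved only soundness: the restricted tests are sufficient and the
unrestricted ones are necessary. Second, Theorem~\ref{thm:limit} uses a
small constant, so finite tests might exist for all terms when there are
no small symbols. Third, we have not decided whether $\sqt^+$ is
decidable. If it is, then so is TCPO under the assumptions of
Theorem~\ref{thm:main}(ii). The number of tests is exponential in the
number of higher-order variables, and we have not implemented the order.

\appendix

\section{Remaining Proofs}

\begin{proof}[of Lemma~\ref{lem:isolated}]
We use induction on $T$ and may assume $T \succ V$. If $T$ is a base
type, then $T \neq c$ and $c$ does not occur in $V$, because $c$ is
isolated. Let $T = T' \to U$. By \eqref{eq:arrow}, either $U \succeq V$,
or $V = T' \to U'$ with $U \succ U'$. In both cases the two claims follow
from the induction hypothesis for $U$. \qed
\end{proof}

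\begin{proof}[of Lemma~\ref{lem:inert}]
We use induction on the derivation. No rule has a variable on the left,
so $i \geq 1$. Put $q = Z\,u_1 \cdots u_{i-1}$. By
Lemma~\ref{lem:isolated}, $\tau(v)$ has output $c$, and $u_i \sqet w$ is
impossible whenever $c$ occurs in $\tau(w)$. Rule \ru{@\beta} does not
apply. Neither does \ru{@\Fs}, as $c$ occurs in the type of no symbol.
\begin{description}
\item[\ru{@{\rhd}}]
The premise must be $q \sqe v$. Since
$\tau(q) \succ \tau(q\,u_i) \succeq \tau(v)$, we have $q \sqt v$. The
induction hypothesis gives $\tau(v) = \tau(q)$, a contradiction.
\item[\ru{@\lambda}]
Here $v = \lambda z.w$ and $q\,u_i \sq w$, with
$\tau(q\,u_i) \succeq \tau(v) \succ \tau(w)$. The induction hypothesis
gives $\tau(w) = \tau(q\,u_i)$, a contradiction.
\item[\ru{@{=_1}}]
The claim is immediate.
\item[\ru{@{=_2}}]
Let $v = w_1w_2$. As $\tau(w_1)$ has output $c$, we have $q \sqt w_1$ or
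$q\,u_i \sqt w_1$. By the induction hypothesis,
$w_1 = Z\,v_1 \cdots v_j$ with $j = i-1$ or $j = i$, respectively. Thus
$\tau(w_2) = S_{j+1}$, where we put $S_{m+1} = c$. If $q \sqt w_2$ or
$q\,u_i \sqt w_2$, the induction hypothesis would make $\tau(w_2)$ a
function type containing $c$, which $S_{j+1}$ is not. So $u_i \sqet w_2$
and $S_i \succeq S_{j+1}$. This excludes $j = i$, by assumption if
$i < m$ and by Lemma~\ref{lem:isolated} if $i = m$. Hence $j = i-1$, and
$v$ has the required form. \qed
\end{description}
\end{proof}

\begin{proof}[of Lemma~\ref{lem:parallel}]
We use induction on $C$. The case of a variable is clear. Otherwise, by
the induction hypothesis, each immediate subterm either stays the same or
decreases in $\sqt$, and at least one decreases. For an abstraction use
\ru{\lambda{=}}. For an application use \ru{@{=_1}} if the function part
stays the same, and \ru{@{=_2}} otherwise. For $C = f(\bar C)$ use
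\ru{\Fb{=}} or \ru{\Fs{=}}. The arguments decrease under either status,
and each new argument is dominated by \ru{\Fb{\rhd}} or \ru{\Fs{\rhd}}.
For a small symbol the type checks hold by (S1). \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:intact}]
Call a term \emph{good} if every occurrence of $F$ in it lies in a
subterm from $P$. We show by induction on the derivation that if $s$ is
good, $F \notin X$ and $s >^X t$, then $t$ is good. A nonversatile term
is not in $P$, so if it is good then so are its immediate subterms. The
relations $\rhd_b$ and $\rhd_a$ of NCPO descend only through nonversatile
terms, and $\rhd_@^X$ only adds variables from $X$. Hence the left-hand
sides of all premises are good, and by induction so are their right-hand
sides. Except in \ru{\lambda{\rhd}\eta}, the term $t$ is a variable from
$X$ or is assembled from these right-hand sides. In
\ru{\lambda{\rhd}\eta}, the term $tz$ is good and not in $P$, so $t$ is
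good. \qed
\end{proof}

The next two proofs use three facts about well-formed terms $u$ and $v$.
\begin{enumerate}[(W1)]
\item
A local variable $x$ is free in $\pi u$ if and only if it is free in $u$.
The term $u[x/v]$ is well-formed, and $\pi(u[x/v]) = (\pi u)[x/\pi v]$.
Both claims follow by induction on $u$, the first using (F1).
\item
The subterms of $u$ that are not well-formed are the inner parts $Y$,
$Z_i$, $Z_i\,u_i$ and $Z_0\,(Z_1\,u_1) \cdots (Z_i\,u_i)$ of boxes with
$m \geq 1$. They all have function types. So a subterm $w$ of base type
is well-formed. By (F1), $\pi w$ is then a subterm of $\pi u$, and if no
variable bound in $u$ is free in $w$, the same holds for $\pi u$ and
$\pi w$.
\item
If $u$ reduces to $w$ by a $\beta$- or $\eta$-step, then $w$ is
well-formed and $\pi u =_{\beta\eta} \pi w$. Indeed, a redex is neither a
box nor an inner part of one, and the body of an $\eta$-redex is not a
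box because it ends with a variable argument. So (W1) applies.
\end{enumerate}

\begin{proof}[of Lemma~\ref{lem:fill}]
Call a comparison $s \sq^X t$ \emph{typed} if $s = f(\bar t)$ with $f$
big, or if $X = \varnothing$ and $\tau(s) \succeq \tau(t)$. All premises
of a typed comparison are typed. Most rules ensure this by an explicit
type check or by keeping a big symbol on the left. In \ru{@{=_1}},
\ru{@\beta} and \ru{\lambda\eta} the types are equal or unchanged. For
the premise $t \sqe v$ of \ru{@{\rhd}}, and for \ru{@\lambda} and
\ru{\lambda{\neq}}, it follows from $T \to U \succ U$. For
\ru{\lambda{=}} it follows from \eqref{eq:arrow}.

We prove by induction on the derivation: if $s$ is well-formed, $X$
consists of local variables and $s \sq^X t$ is typed, then $t$ is
well-formed and $\pi s \sq^X \pi t$.

\smallskip
\emph{Case 1: $s$ is not a box.} Then the immediate subterms of $s$ are
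well-formed and $\pi$ commutes with the root of $s$. For well-formed $u$,
each of $u \unrhd_b w$, $u \unrhd_a w$ and $u \rhd_@^X w$ implies that
$w$ is well-formed and that the same relation holds between $\pi u$ and
$\pi w$. For $\unrhd_b$ this is (W2). For the other two it holds because
$\pi$ commutes with the spine $f(u_1,\dots,u_k)\,u_{k+1} \cdots u_n$ and
fixes the variables in $X$. By (W1), the left-hand sides of the premises
of \ru{@\beta} and \ru{\lambda\eta} are well-formed as well, and these
two rules commute with $\pi$.

So the induction hypothesis applies to every strict premise, and premises
that hold by equality are trivially preserved. The term $t$ is a variable
from $X$ or is assembled from well-formed terms. Hence it is well-formed,
and $\pi$ commutes with the constructor that the rule introduces, if any.
Multiset and lexicographic comparisons are preserved because the
underlying comparisons are. Types and, by (W1), freshness conditions are
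preserved too. Thus the same rule yields $\pi s \sq^X \pi t$.

\smallskip
\emph{Case 2: $s = \bx{u_1,\dots,u_m}$.} As $s$ is not a variable,
$m \geq 1$ and $s = Y\,p$ with $p = Z_0\,(Z_1\,u_1) \cdots (Z_m\,u_m)$.
Moreover $X = \varnothing$ and $\tau(s) \succeq \tau(t)$.

Suppose the last rule is \ru{@{=_1}}, so $t = Y\,p'$ with $p \sqt p'$. By
Lemma~\ref{lem:isolated}, $B_j \not\succeq B_k$ for $j \neq k$. Applying
Lemma~\ref{lem:inert} to $Z_0$ and then to each $Z_i$ gives
$t = \bx{v_1,\dots,v_m}$, where $u_i = v_i$ or $u_i \sqt v_i$ by a
subderivation, the latter at least once. By the induction hypothesis, the
$v_i$ are well-formed and $\pi u_i \sqet \pi v_i$, with at least one
strict comparison. Lemma~\ref{lem:parallel} and (F1) give
$\pi s \sq \pi t$. This completes the proof for restricted derivations.

Now assume that all small symbols are constants. By (F1) and (F2), $C_F$
is an application or has a symbol of positive arity at its root, and such
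a symbol is big. The same then holds for $\pi s$. The type $b_0$ does not
occur in $\tau(s)$. By Lemma~\ref{lem:isolated}, it occurs in no type
below $\tau(s)$, whereas $p \sqet w$ forces $\tau(w)$ to have output
$b_0$. Also, $Y \sqe w$ only for $w = Y$, whose type contains $b_0$. This
excludes \ru{@{\rhd}}, and \ru{@\beta} does not apply. Three rules
remain.
\begin{description}
\item[\ru{@{=_2}}]
Let $t = w_1w_2$. The output of $\tau(w_1)$ is not $b_0$, so the premise
for $w_1$ is $s \sqt w_1$. Then $b_0$ occurs neither in $\tau(w_1)$ nor
in its domain $\tau(w_2)$, so the premise for $w_2$ is $s \sqt w_2$. By
the induction hypothesis, $w_j$ is well-formed and $\pi s \sqt \pi w_j$
for $j = 1,2$. We conclude by \ru{@{=_2}} or \ru{\Fb@}.
\item[\ru{@\lambda}]
Let $t = \lambda z.w$. By the induction hypothesis, $w$ is well-formed
and $\pi s \sq \pi w$. We conclude by \ru{@\lambda} or \ru{\Fb\lambda},
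using ${\sq} \subseteq {\sq^{\{z\}}}$ in the latter case.
\item[\ru{@\Fs}]
Here $t$ is a small constant. We conclude by \ru{@\Fs}, or by
\ru{\Fb{\succ}} and (S2). \qed
\end{description}
\end{proof}

\begin{proof}[of Lemma~\ref{lem:decompose}]
We may assume that $\sigma$ is normal. Let $F \in \fv(s)$ and
$\sigma(F) = \lambda x_1 \dots x_n.w$, where $w$ is not an abstraction.
As long as the body has the form $w'x_j$ with $x_j \notin \fv(w')$,
remove its last argument. This gives $w = C\,x_{j_1} \cdots x_{j_k}$,
where the $x_{j_1},\dots,x_{j_k}$ are distinct and not free in $C$, and
no further argument can be removed from $C$.

If $C$ is one of the $x_i$, put $\gamma(F) = \sigma(F)$. Otherwise let
$x_{i_1},\dots,x_{i_m}$ be those $x_i$ that are free in $C$. Put
$C_F = C$ with these parameters, and
\[
\gamma(F) = \lambda x_1 \dots x_n.\,
\bx{x_{i_1},\dots,x_{i_m}}\,x_{j_1} \cdots x_{j_k}.
\]
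This term is normal, since an $\eta$-redex would require $k \geq 1$ and
$j_k = n$, and then $\sigma(F)$ would contain one too. So $\gamma$ is a
test, (F1)--(F3) hold, and $\pi(\gamma(F)) = \sigma(F)$. For
$u \in \{s,t\}$ it follows that $u\gamma$ is well-formed and
$\pi(u\gamma) = u\sigma$. By (W3), $u\gamma\D$ is well-formed and
$\pi(u\gamma\D) =_{\beta\eta} u\sigma$. It remains to show that
$\pi(s\gamma\D)$ is normal.

Call a well-formed term \emph{flat} if no argument of a box in it is an
abstraction. We first show by induction that, for every subterm $u$ of
$s$, the $\beta$-normal form of $u\gamma$ is flat. The only nontrivial
case is $u = F\,u_1 \cdots u_l$ with $F$ free in $s$. By tameness, the
$\beta$-normal forms of the $u_i\gamma$ are not abstractions.
Substituting them for the leading binders of $\gamma(F)$ therefore
creates no $\beta$-redex, and the box of $\gamma(F)$ receives only such
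terms or variables as arguments. Since $\eta$-steps preserve flatness,
$s\gamma\D$ is flat.

We now show by induction on a flat normal term $u$ that $\pi u$ is
normal, that it is an abstraction only if $u$ is one, and that it is a
local variable only if $u$ is that variable. Variables, function symbols
and applications other than boxes are immediate.

Let $u = \bx{\bar u}$. Then $\pi u$ arises from the normal term $C_F$ by
substituting normal terms that are not abstractions. This creates no
$\beta$-redex. As the substitution avoids capture, it creates no
$\eta$-redex either. The other two claims follow from (F2).

Let $u = \lambda x.v$. We must exclude $\pi v = w\,x$ with
$x \notin \fv(w)$. In that situation $v$ is a box or another application.
If $v = v_1v_2$ is not a box, then $v_2 = x$ by the induction hypothesis
and $x \notin \fv(v_1)$ by (W1). This contradicts the normality of $u$.
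If $v = \bx{\bar u}$, then $C_F = C'C''$ by (F2). As $x$ is local, $C''$
is a parameter $x_i$ with $\pi u_i = x$. By (F3), $x_i$ is free in $C'$.
So $x$ is free in $w$, again a contradiction. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:neutral}]
The translation respects $\beta\eta$-equality, and
$(u\sigma)^\bot = u^\bot\sigma^\bot\D$, where
$\sigma^\bot(x) = \sigma(x)^\bot$.

Substituting normal terms of the form $\bot(\bar w)$ into a normal term
yields a normal term. So for a normal term $u$ and a list $\bar c$ of
such terms, $u \bullet \bar c = (u\,\bar c)\D$ is computed by
substituting for leading binders and appending the remaining arguments.
Moreover, $u \bullet \bar c = ((u\,\bar z)\D)[\bar z/\bar c]$ for fresh
variables $\bar z$. By induction, the translation of a normal term
preserves its free variables and the kind of its root. On normal terms it
satisfies
\begin{gather*}
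x^\bot = x, \qquad (uv)^\bot = u^\bot v^\bot, \qquad
(\lambda x.u)^\bot = \lambda x.u^\bot, \\
f(\bar t)^\bot = f'(t_1^\bot \bullet \bar c_1,\dots,t_n^\bot \bullet \bar c_n)
\quad\text{with}\quad \bar c_k = \bar c_{f,k}[\bar x/\bar t^\bot].
\end{gather*}
Thus every argument of a free variable in $\ell^\bot$ is either a
$\bot$-term or the translation of such an argument in $\ell$, with some
bound variables replaced by $\bot$-terms. So tameness is preserved.

Consider a rewrite step from the normal term $E[u]$ to $E[v]\D$, where
$u = \ell\sigma\D$ and $v = r\sigma\D$. We show by induction on $E$ that
\[
(E[u]^\bot\,\bar z)\D \;\sqt^+\; (E[v]^\bot\,\bar z)\D
\]
for every well-typed list $\bar z$ of distinct fresh variables. If $E[u]$
is not an abstraction, then $E[u]^\bot\,\bar z$ is normal. In that case
it suffices to treat the empty list, because $\sqt$ is monotone and
contains $\beta\eta$-reduction.

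If $E$ is empty, then $u$ is headed by a symbol, and the claim follows
from $\ell^\bot \gg r^\bot$. If $E$ is an application, use the induction
hypothesis and monotonicity, and normalize on the right. If
$E = \lambda x.E'$, do the same for the empty list. For a nonempty list,
apply the induction hypothesis to the tail of $\bar z$ and rename $x$ to
$z_1$.

Finally, let $E = f(\dots,E',\dots)$ with $E'$ at position $i$. Let $w_k$
and $w_k'$ be the translations of the $k$-th argument before and after
the step, and let $\bar c_k$ and $\bar c_k'$ be the corresponding lists.
Then $w_k = w_k'$ for $k \neq i$, and $w_i \sqt^+ w_i'$ by the induction
hypothesis. By monotonicity, $\bar c_k \sqt^* \bar c_k'$ componentwise.
The induction hypothesis, closure under substitutions and monotonicity
give
\[
w_k \bullet \bar c_k = ((w_k\,\bar z)\D)[\bar z/\bar c_k]
\;\sqt^*\; ((w_k'\,\bar z)\D)[\bar z/\bar c_k]
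\;\sqt^*\; w_k' \bullet \bar c_k',
\]
where the first chain is nonempty for $k = i$. The claim follows by
monotonicity.

Taking $\bar z$ empty, every rewrite step $s \to t$ yields
$s^\bot \sqt^+ t^\bot$. Since $\sqt$ is well-founded, $\mathcal{R}$
terminates. \qed
\end{proof}

\end{document}
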